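\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ap}{{\alpha_+}}
\newcommand{\am}{{\alpha_-}}
\newcommand{\apm}{{\alpha_\pm}}
\newcommand{\lne}{|\ln\e|}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{Sharp interface limit beyond singularities for the Allen-Cahn equation
with anisotropic nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

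\begin{abstract}
For the Allen-Cahn equation with anisotropic nonlinear diffusion, Funaki and
Park derived a direction-dependent curvature flow on the time interval where
this flow is smooth. We remove the smoothness assumption and keep an explicit
rate. For continuous initial data the solution follows the level set flow
through all singularities, and its transition layer stays between the level
sets of heights $\pm O(\e\lne)$. Outside a layer of this size the solution is
within any prescribed power of $\e$ of the stable states, and for this accuracy
the size is optimal. The result holds until the interface meets the boundary,
hence on every time interval in a convex domain or on the torus. The proof uses
an exponentially weighted entropy built on a mollified distance function.
\end{abstract}

\section{Introduction}

When interacting particles move on a lattice and are also created and
annihilated, their macroscopic density obeys a reaction-diffusion equation. For
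systems of non-gradient type the diffusion coefficient is a matrix depending on
the density, and a strong bistable reaction separates the system into two
phases whose interface moves by an anisotropic curvature flow; see \cite{F},
\cite{FP}. Such an interface does not stay smooth. Droplets vanish, necks may
pinch off, and the interface may even develop an interior. The density is well
defined through all these events, so it is natural to ask whether, and how
closely, it continues to follow the flow.

We consider the problem
\begin{align}\tag{$P^\e$}\label{Pe}
\begin{cases}
\partial_tu^\e=\dv\big(D(u^\e)\nabla u^\e\big)+\dfrac1{\e^2}f(u^\e)
 &\text{in }\Om\times(0,\infty),\\
\partial u^\e/\partial\nu=0&\text{on }\partial\Om\times(0,\infty),\\
u^\e(\cdot,0)=u_0&\text{in }\Om,
\end{cases}
\end{align}
in a smooth bounded domain $\Om\subset\R^N$, $N\ge2$, with outer normal $\nu$.
Solutions are classical for $t>0$ and continuous up to $t=0$. The assumptions
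on $f$ and $D$ are those of \cite{FP}. The function $f\in C^2(\R)$ has exactly
three zeros $\am<\alpha<\ap$, and
\begin{align}\label{cond:f}
f'(\apm)<0,\qquad f'(\alpha)>0.
\end{align}
The matrix $D=(D_{ij})$ is symmetric and, for some constants $c_D,C_D>0$,
\begin{align}
&c_DI\le D(s)\le C_DI\quad(s\in\R),\qquad \|D_{ij}\|_{C^3(\R)}\le C_D,
\label{cond:D}\\
&\int_\am^\ap D_{ij}(s)f(s)\,ds=0\qquad(1\le i,j\le N).\label{cond:equi}
\end{align}
Of the initial value we ask only that
\begin{align}\label{cond:u0}
u_0\in C(\overline\Om),\qquad u_0>\alpha\ \text{ on }\partial\Om.
\end{align}
In particular $\Ga_0=\{u_0=\alpha\}$ need not be a hypersurface. We put
$c_0=\max\{\|u_0\|_\infty,|\am|,|\ap|\}$, so that $|u^\e|\le c_0$ by the maximum
principle.

The limit motion found in \cite{FP} is
$V_n=-\sum_{i,j}\mu_{ij}(n)\partial_{x_i}n_j$, where $n$ is the unit normal,
$V_n$ is the normal velocity and, for $p\ne0$,
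\begin{gather}
\mu_{ij}(p)=\frac1{\lambda(p)}\int_\am^\ap\Big[D_{ij}\sqrt W
-\frac12\,\partial_{p_i}W\;\partial_{p_j}\Big(\frac a{\sqrt W}\Big)\Big]ds,
\label{eq:mu}\\
a(s,p)=p\cdot D(s)p,\quad W(s,p)=-2\int_\am^saf\,ds',\quad
\lambda(p)=\int_\am^\ap\sqrt W\,ds.\nonumber
\end{gather}
We use its level set formulation \cite{CGG}, \cite{ES}:
\begin{align}\tag{$P^0$}\label{P0}
\begin{cases}
\partial_t\phi=\sum_{i,j}\mu_{ij}(\nabla\phi)\,\partial_{x_i}\partial_{x_j}\phi
&\text{in }\R^N\times(0,\infty),\\
\phi(\cdot,0)=\phi_0.
\end{cases}
\end{align}
Here $\phi_0$ is any Lipschitz function on $\R^N$ which is positive outside
$\Om$, is constant outside a large ball, and satisfies
\begin{align}\label{cond:phi0}
\sgn\phi_0=\sgn(u_0-\alpha),\qquad|\phi_0|\le|u_0-\alpha|\qquad
\text{in }\overline\Om.
\end{align}
Problem \eqref{P0} has a unique bounded uniformly continuous viscosity solution
for all time (see Section \ref{sec:entropy}). The sets
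\[
\Ga_t=\{\phi(\cdot,t)=0\},\qquad \Om_t^\pm=\{x\in\Om:\pm\phi(x,t)>0\}
\]
do not depend on the choice of $\phi_0$, and $\Ga_t$ is the classical flow as
long as that exists. The first time at which it reaches the boundary is
\[
T_\Om=\sup\{T:\ \phi>0\text{ on }(\R^N\setminus\Om)\times[0,T]\}\in(0,\infty].
\]

\begin{rem}
(i) A function $\phi_0$ as above always exists. Extend $u_0-\alpha$ to a
continuous function $g$ which is positive outside $\Om$ and constant far away,
and put $\phi_0(x)=\sgn g(x)\,\inf_y(|g(y)|+|x-y|)$. If $u_0$ is Lipschitz, one
can take $\phi_0=u_0-\alpha$ in $\overline\Om$. If $\Ga_0$ is smooth and
$|u_0-\alpha|\ge c\dist(\cdot,\Ga_0)$, as in \cite{FP}, one can also take a
multiple of the truncated signed distance to $\Ga_0$.

(ii) Hyperplanes do not move. Hence $T_\Om=\infty$ whenever $\Om$ contains the
convex hull of $\{u_0\le\alpha\}$, and in particular when $\Om$ is convex.
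\end{rem}

Our goal is to estimate, for all $t<T_\Om$, the distance from $u^\e$ to the step
function $\tilde u$ which equals $\apm$ in $\Om_t^\pm$. We begin with the
generation of the interface. Results of this type are familiar \cite{C},
\cite{AHM}, \cite{FP}; we need one that uses no derivatives of $u_0$.

\begin{thm}\label{thm:gen}
There are positive constants $M_0,C_g,\e_0$ such that, for $\e\in(0,\e_0)$,
$x\in\overline\Om$ and $t^\e:=M_0\e^2\lne$,
\begin{enumerate}[label=(\roman*)]
\item $\am-\e^4\le u^\e(x,t)\le\ap+\e^4$ for all $t\ge t^\e$;
\item $|u^\e(x,t)-\apm|\le\e^4$ if $\pm\phi_0(x)\ge C_g\e\lne$ and
$t^\e\le t\le2t^\e$.
\end{enumerate}
\end{thm}

The main result concerns the propagation. It assumes nothing about the
regularity of $\Ga_t$ or the nature of its singularities, and it allows $\Ga_t$
to have interior points.

\begin{thm}\label{thm:prop}
Assume \eqref{cond:f}--\eqref{cond:u0} and \eqref{cond:phi0}, and let
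$0<T<T_\Om$. There are positive constants $C_p,C,c,\e_0$ such that, for
$\e\in(0,\e_0)$, $x\in\overline\Om$ and $4t^\e\le t\le T$,
\begin{align}\label{eq:main}
|u^\e(x,t)-\apm|\le C\big(e^{-c|\phi(x,t)|/\e}+e^{-ct/\e^2}\big)
\quad\text{if }\pm\phi(x,t)\ge C_p\,\e\lne.
\end{align}
In particular, for every $k\ge1$ there is $C_k$ such that
\begin{align}\label{eq:main2}
|u^\e(x,t)-\apm|\le\e^k\quad\text{if }\pm\phi(x,t)\ge C_k\,\e\lne,\quad
C_k\,\e^2\lne\le t\le T.
\end{align}
\end{thm}

For the initial data of \cite{FP}, the transition layer is therefore trapped
between the two generalized flows which start from the parallel hypersurfaces
of $\Ga_0$ at distance $O(\e\lne)$. Three consequences follow.

\begin{cor}\label{cor}
Let $0<T<T_\Om$.
\begin{enumerate}[label=(\roman*)]
\item $u^\e\to\apm$ locally uniformly in
$\bigcup_{0<t\le T}\Om_t^\pm\times\{t\}$.
\item Let $u_0$ be Lipschitz. For almost every $b$ near $0$, the solution and
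the step function belonging to the initial value $u_0+b$ satisfy
$\|u^\e-\tilde u\|_{L^1(\Om\times(0,T))}=O(\e\lne)$.
\item Let $u_0\in C^1(\overline\Om)$ with $x\cdot\nabla u_0>0$ on $\Ga_0$, and
let $\eta>0$. Every point of $\Om\times[4t^\e,T]$ at which
$\am+\eta\le u^\e\le\ap-\eta$ lies within distance $O(\e\lne)$ of
$\bigcup_{t\ge0}\Ga_t\times\{t\}$.
\end{enumerate}
\end{cor}

\begin{rem}\label{rem:opt}
The order $\e\lne$ in \eqref{eq:main2} cannot be lowered, even for a flat
interface; see Section \ref{sec:proof}. If only a fixed accuracy $\eta$ is
required and the flow is smooth, \cite{FP} gives the smaller width $O(\e)$. We
do not know whether the logarithm can be dropped at fixed accuracy after
singularities have formed.
\end{rem}

The paper proceeds as follows. In Section \ref{sec:entropy} we introduce a
weighted entropy and expand its time derivative in the curvature of a reference
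function. The terms of order zero form a negative square, and the terms of
order one give exactly the operator in \eqref{P0}. We also collect the
properties of \eqref{P0} that are used later.

In Section \ref{sec:generation} we prove Theorem \ref{thm:gen} and show that a
large ball occupied by one phase persists for a diffusive time. In Section
\ref{sec:motion} we mollify the distance to the level set flow. The result is a
super-solution of \eqref{P0} with a gain that is quadratic in its curvature,
and this gain absorbs the remaining terms of the entropy expansion. This gives
an avoidance principle between $u^\e$ and the generalized flow, and then
Theorem \ref{thm:prop}.

We now describe the earlier work. For \eqref{Pe} the limit was known while the
flow is smooth: see \cite{EFHPS} for scalar $D$, Funaki and Park \cite{FP} for
matrices, and Xu and Zhou \cite{XZ} for a recent short-time result with noise.
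For linear isotropic diffusion, convergence beyond singularities is due to
Evans, Soner and Souganidis \cite{ESS}; see also \cite{BSS}. Anisotropic
equations whose diffusion does not depend on $u$ are treated beyond
singularities in \cite{ElS}, \cite{GOS}. Barles and Souganidis \cite{BS} gave a
general method for such limits. One may expect it to yield Corollary
\ref{cor}(i), but it gives no rate.

The result closest to ours is that of Alfaro, Droniou and Matano \cite{ADM}, who
obtained the trapping between two generalized flows at initial distance
$O(\e\lne)$ when $D=I$. In that case one fixed profile composed with a distance
function gives a viscosity super-solution, however rough the flow may be. For
\eqref{Pe} the profile depends on the normal and needs a corrector depending on
the curvature. The sub- and super-solutions of \cite{FP} thus involve four
derivatives of the distance function, and these are not available at a
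singularity. Theorem \ref{thm:prop} reaches the rate of \cite{ADM} for the whole
class \eqref{Pe} by another route. Our entropy contains no derivative of $u^\e$
and needs no energy, unlike the relative entropy of \cite{FLS}.

Several tools are borrowed. These are the super-solution property of the
distance function \cite{ESS}, \cite{BSS}, the notions of weak set flow and
avoidance \cite{I}, the mollification of super-solutions as a means to error
estimates \cite{K}, the supremum over balls \cite{Ca}, exponential weights in
integral estimates \cite{Da}, and the barriers of \cite{FM}, \cite{C}.

Theorems \ref{thm:gen} and \ref{thm:prop} also hold on the torus
$\mathbb T^N$, the setting of \cite{F}, for every continuous $u_0$ and with
$T_\Om=\infty$. There $\phi_0$ is periodic. One lifts all functions and sets to
$\R^N$, integrates over a period cell, and omits the arguments at
$\partial\Om$. We do not treat contact of the interface with $\partial\Om$; see
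\cite{BD} for the case of linear diffusion.

\section{Entropy expansion and the motion equation}\label{sec:entropy}

We mostly work with $u(y,t)=u^\e(\e y,\e^2t)$, which solves
\begin{align}\label{eq:u}
\mathcal Lu:=u_t-\dv(D(u)\nabla u)-f(u)=0\qquad
\text{in }\Om_\e\times(0,\infty),\quad\Om_\e=\e^{-1}\Om.
\end{align}
Throughout, $\e$ is small. Repeated indices are summed, $A:B=A_{ij}B_{ij}$ and
$|A|^2=A:A$. Balls $B_R(y)$ are closed. Unless stated otherwise, $c$ and $C$ are
positive constants depending only on $N,D,f,c_0$, and $g\asymp h$ means
$ch\le g\le Ch$. The change
\begin{align}\label{eq:sym}
(u,\ f(s),\ D(s))\longmapsto(-u,\ -f(-s),\ D(-s))
\end{align}
preserves \eqref{cond:f}--\eqref{cond:equi} and $\mu$. So every upper bound for
$u$ below has a corresponding lower bound.

For $\am<s<\ap$ and $p\ne0$ define
\begin{gather*}
m=\sqrt W,\qquad\kappa=-\frac fm,\qquad Z(s,p)=\int_\alpha^s\frac am\,ds',\\
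\beta(s)=(s-\am)(\ap-s),\qquad\zeta(s)=1+|\ln\beta(s)|.
\end{gather*}
Note that $m_s=a\kappa$. By \eqref{cond:equi}, the matrix of the quadratic form
$W(s,\cdot)$ is $-2\int_\am^sDf=2\int_s^\ap Df$. Using the first expression for
$s\le\alpha$ and the second for $s\ge\alpha$, we see that it lies between
$c\beta^2I$ and $C\beta^2I$. Hence, for $\frac12\le|p|\le1$ and $k\le2$,
\begin{align}\label{eq:basic}
m\asymp\beta,\quad1+|Z|\asymp\zeta,\quad|\kappa|\le C,\quad
|\partial_p^km|\le C\beta,\quad|\partial_p^kZ|\le C\zeta.
\end{align}
All estimates for functions of $(s,p)$ refer to this range of $p$.

The inverse function $U_0(\cdot\,;p)$ of $Z(\cdot,p)$ is the standing wave: it
satisfies $U_{0z}=m/a$ and $(a(U_0,p)U_{0z})_z+f(U_0)=0$. From \eqref{eq:basic}
and $\partial_pU_0=-U_{0z}Z_p$ we get
\begin{align}\label{eq:U0}
U_{0z}\asymp\beta(U_0),\quad|U_{0zz}|\le CU_{0z},\quad
|\nabla_{z,p}U_0|+|\nabla^2_{z,p}U_0|\le Ce^{-c|z|}.
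\end{align}

For $k=0,1,2$ we have
$\partial_s(\beta^2\zeta^ke^{KZ})=\beta\zeta^ke^{KZ}(K\beta a/m+O(1))$, where the
$O(1)$ term does not depend on $K$. We fix $K\ge2$ so large that the last factor
and $K+\kappa$ are both at least $1$. Then
$\int_\am^s\beta\zeta^ke^{KZ}ds'\asymp\beta^2\zeta^ke^{KZ}$. Therefore the
functions
\[
\Theta(s,p)=\int_\am^sme^{KZ}ds',\quad
\Xi(s,p)=\int_\am^s(Km-2f)e^{KZ}Dp\,ds',\quad\gamma=KZ_p+\frac{m_p}m
\]
satisfy, for $k\le2$,
\begin{align}\label{eq:Theta}
\Theta\asymp\beta^2e^{KZ},\quad
|\partial_p^k\Theta|+|\partial_p^k\Xi|\le C\beta^2\zeta^ke^{KZ},\quad
|\gamma|+|\gamma_p|\le C\zeta.
\end{align}
Moreover $\Theta_{sp}=me^{KZ}\gamma$. Since
$\partial_s(m^2e^{KZ})=(Km-2f)ae^{KZ}$, we also have
\begin{align}\label{eq:Xip}
\Xi\cdot p=m^2e^{KZ}.
\end{align}

The first order terms of the expansion will have the coefficients
\[
h_0=\frac{Ka}{m^2}e^{-KZ}(p\cdot\Theta_p-\Theta)-p\cdot\gamma,\qquad
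h_{ij}=\frac a{m^2}e^{-KZ}\partial_{p_j}\Xi_i-(Dp)_i\gamma_j.
\]
Each of them satisfies $|h|\le C\zeta$ and $|h_p|\le C\zeta^2$. We write
$\av h(p)=\lambda(p)^{-1}\int_\am^\ap mh\,ds$.

\begin{lem}\label{lem:av}
We have $\av{h_0}=-1$ and $\av{h_{ij}}=\mu_{ij}$.
\end{lem}

\begin{proof}
We use $K(a/m)e^{-KZ}=-\partial_se^{-KZ}$ and integrate by parts. The boundary
terms vanish by \eqref{eq:Theta}. With all integrals over $(\am,\ap)$,
\[
\int mh_0=\int m(p\cdot\gamma-1)-\int m\,p\cdot\gamma=-\lambda,
\]
and
\begin{align*}
\int mh_{ij}&=\frac1K\int e^{-KZ}\partial_{p_j}\big[(Km-2f)e^{KZ}(Dp)_i\big]
-\int m(Dp)_i\gamma_j\\
&=\int mD_{ij}-2\int f(Dp)_iZ_{p_j}-\frac2K\int fD_{ij}.
\end{align*}
The last integral is zero by \eqref{cond:equi}. In the middle one,
$-2f(Dp)_i=\frac12\partial_sW_{p_i}$. Since $W_{p_i}Z_{p_j}=O(\beta^2\zeta)$ and
$\partial_sZ_{p_j}=\partial_{p_j}(a/m)$, one more integration by parts gives
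\eqref{eq:mu}.
\end{proof}

For $h=h_0$ and $h=h_{ij}$ define $\xi=\xi_0$ and $\xi=\xi_{ij}$ by
\[
\xi(s,p)=\frac1{|p|^2}\int_\am^sm\Big(h-\av h\frac\zeta{\av\zeta}\Big)ds'.
\]
Here $1\le\av\zeta\le C$. The integral over the whole interval $(\am,\ap)$ is
zero for every $p$, so we may integrate from the nearer end point. This gives
\begin{align}\label{eq:xi}
|\xi|\le C\beta^2\zeta,\qquad|\xi_s|\le C\beta\zeta,\qquad
|\xi_p|\le C\beta^2\zeta^2.
\end{align}
Since $\zeta^2e^{KZ}\to0$ as $s\downarrow\am$, the functions $\Theta$,
$\Theta_s$, $\Theta_p$, $\Xi$ and $e^{KZ}\xi$, extended by zero to $s\le\am$,
are of class $C^1$ in $\{s<\ap,\ p\neq0\}$.

Now let $v(y,t)$ and $\rho(y,t)$ be locally Lipschitz functions. At a given time
assume that $\rho$ and $\rho_t$ are smooth in $y$, and put
\begin{equation}\label{eq:GQ}
\begin{gathered}
p=\nabla\rho,\qquad X=\nabla^2\rho,\qquad G=\rho_t-\mu(p):X,\\
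Q=|X|+|\rho_t|,\qquad Q_1=|(p\cdot\nabla)X|+|p\cdot\nabla\rho_t|.
\end{gathered}
\end{equation}
We evaluate all functions of $(s,p)$ at $(v,\nabla\rho)$ and define
\begin{gather*}
\Phi=e^{-K\rho}\Theta,\qquad\omega=me^{K(Z-\rho)},\qquad w=\frac ma\,\omega,\qquad
P=e^{-K\rho}(\Theta_p\cdot\nabla\rho_t-K\Theta\rho_t),\\
F=e^{-K\rho}\big\{\Xi-\rho_t\Theta_p-e^{KZ}(\xi_0\rho_t+\xi_{ij}X_{ij})\,p\big\}.
\end{gather*}
The entropy density is $\Phi$, and $F$ is a flux. We have
\begin{align}\label{eq:Phi}
\Phi_t=\omega v_t+P,\qquad\Phi\asymp w\asymp\beta^2e^{K(Z-\rho)},\qquad
|F|\le Cw(1+\zeta Q).
\end{align}
Since $v=U_0(\rho+(Z-\rho);p)$, the entropy measures exponentially how far $v$
is shifted from the profile $U_0(\rho;p)$.

\begin{lem}\label{lem:ent}
There are $\delta_0>0$ and $C$ with the following property. If
$0\le\delta\le\delta_0$, then almost everywhere in any open set where
$\am<v<\ap$ and $\frac12\le|p|\le1$,
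\begin{multline}\label{eq:ent}
-D(v+\delta)\nabla v\cdot\nabla\omega+f(v+\delta)\,\omega+P+\dv F\\
\le w\zeta\Big(-\frac G{\av\zeta}+C\zeta Q^2+CQ_1+C\delta\Big).
\end{multline}
\end{lem}

\begin{proof}
Define the vector $q$ by $\nabla v=(m/a)(p+q)$, and write $D=D(v)$, $f=f(v)$.
From $m_s=a\kappa$ and $Z_s=a/m$ we get
\begin{align}\label{eq:gradom}
\nabla\omega=\omega\big[\kappa p+(K+\kappa)q+X\gamma\big].
\end{align}
Also $f\omega=-\kappa aw$. Hence
\begin{multline*}
-D\nabla v\cdot\nabla\omega+f\omega\\
=-w\big[2\kappa a+(K+2\kappa)Dp\cdot q+(K+\kappa)Dq\cdot q
+D(p+q)\cdot X\gamma\big].
\end{multline*}
By \eqref{eq:Xip} and $e^{-K\rho}\Xi_s=(K+2\kappa)\omega Dp$,
\[
\dv(e^{-K\rho}\Xi)=w\big[2\kappa a+(K+2\kappa)Dp\cdot q\big]
+e^{-K\rho}\partial_{p_j}\Xi_i\,X_{ij}.
\]
Next, since $e^{-K\rho}\Theta_{sp}=\omega\gamma$,
\begin{multline*}
P-\dv(e^{-K\rho}\rho_t\Theta_p)\\
=\rho_t\big[Ke^{-K\rho}(p\cdot\Theta_p-\Theta)-w\gamma\cdot(p+q)
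-e^{-K\rho}\Theta_{pp}:X\big].
\end{multline*}
By \eqref{eq:Theta}, the sum of these three expressions is
\begin{align}\label{eq:sum}
w\big[-(K+\kappa)Dq\cdot q+h_0\rho_t+h_{ij}X_{ij}
+O(\zeta Q|q|+\zeta^2Q^2)\big].
\end{align}

The last part of $F$ averages the coefficients $h$. Let $(h,\xi,b)$ be one of
the triples $(h_0,\xi_0,\rho_t)$ and $(h_{ij},\xi_{ij},X_{ij})$. Since
$\nabla(Z-\rho)=q+XZ_p$, the bounds \eqref{eq:xi} give
\begin{align*}
\dv\big(e^{K(Z-\rho)}\xi b\,p\big)
&=e^{K(Z-\rho)}\Big\{b\,\xi_s\frac ma\,p\cdot(p+q)+bK\xi\,p\cdot(q+XZ_p)\\
&\hspace{25mm}+b\,p\cdot X\xi_p+b\,\xi\tr X+\xi\,p\cdot\nabla b\Big\}\\
&=w\Big[\Big(h-\av h\frac\zeta{\av\zeta}\Big)b
+O(\zeta Q|q|+\zeta^2Q^2+\zeta Q_1)\Big].
\end{align*}
We subtract these identities from \eqref{eq:sum} and use Lemma \ref{lem:av}.
For $\delta=0$ the left-hand side of \eqref{eq:ent} thus equals
\[
w\Big[-(K+\kappa)Dq\cdot q-\frac\zeta{\av\zeta}G
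+O(\zeta Q|q|+\zeta^2Q^2+\zeta Q_1)\Big].
\]
By \eqref{eq:gradom}, replacing $D(v)$ by $D(v+\delta)$ adds at most
$C\delta w(1+|q|^2+\zeta^2Q^2)$. As $f$ is decreasing near $\apm$, we have
$f(s+\delta)-f(s)\le C\delta\beta(s)$ on $(\am,\ap)$ for small $\delta$. So
replacing $f(v)$ by $f(v+\delta)$ adds at most $C\delta w$. Finally
$(K+\kappa)Dq\cdot q\ge c_D|q|^2$, and Young's inequality gives \eqref{eq:ent}.
\end{proof}

We turn to the well-posedness of \eqref{P0}. The matrix $\mu$ is smooth, even
and homogeneous of degree zero in $p\ne0$. Expanding \eqref{eq:mu}, we find for
$\eta\in\R^N$
\[
\mu_{ij}(p)\eta_i\eta_j=\av{D\tilde\eta\cdot\tilde\eta},\qquad
\tilde\eta=\eta-\frac{m_p\cdot\eta}m\,p.
\]
Since $m_p\cdot p=m$, this form does not change when a multiple of $p$ is added
to $\eta$. It also follows that, for symmetric matrices $A\ge0$,
\begin{align}\label{eq:ell}
\mu(p):A\ge c_D\Big(\tr A-\frac{p\cdot Ap}{|p|^2}\Big).
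\end{align}
This is the tangential ellipticity proved in \cite{FP}. Thus \eqref{P0} is a
degenerate parabolic geometric equation, and we can use the following facts
from \cite{CGG} and \cite[Chapters 2--4]{G}. There is a unique bounded uniformly
continuous viscosity solution, and the comparison principle holds. A continuous
nondecreasing function of a sub- or super-solution is again one. Bounded
increasing limits of continuous super-solutions are super-solutions. Inclusions
between bounded sublevel sets of two solutions, both open or both closed, are
preserved in time. Since $\mu$ is even, $-\phi$ is a solution together with
$\phi$.

We call a compact set $E\subset\R^N\times[0,S]$, with time slices $E_t$, a
\emph{weak flow} if it has the following two properties, in which
$C_\mu=(2\max\tr\mu)^{1/2}$.
\begin{enumerate}[label=(E\arabic*)]
\item If $\psi$ is smooth, $\psi|_E$ has a local maximum at $(x,s)$ with
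$0<s<S$, and $\nabla\psi(x,s)\ne0$, then
$\partial_s\psi\ge\mu(\nabla\psi):\nabla^2\psi$ at $(x,s)$.
\item If $x\in E_s$ and $0\le t\le s$, there is $x'\in E_t$ with
$|x-x'|\le C_\mu\sqrt{s-t}$.
\end{enumerate}
Both properties are invariant under parabolic dilations.

\begin{lem}\label{lem:phi}
For $b_1<b_2$ the set $E=\{b_1\le\phi\le b_2,\ 0\le t\le S\}$ satisfies (E1) and
(E2). Moreover
\begin{align}\label{eq:philip}
|\phi(x,t)-\phi(x',t')|\le\operatorname{Lip}(\phi_0)
\big(|x-x'|+C_\mu|t-t'|^{1/2}\big).
\end{align}
\end{lem}

\begin{proof}
Near any of its points with $0<s<S$, the set $E$ coincides with
$\{\phi\le b_2\}$ or with $\{-\phi\le-b_1\}$. It is enough to consider the first
case. The indicator function of $\{\phi>b_2\}$ is the increasing limit of
$\min\{1,k(\phi-b_2)_+\}$ as $k\to\infty$, so it is a super-solution. The
function $\psi-\psi(x,s)$ touches it from below at $(x,s)$, which gives (E1).

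Bounded continuous nondecreasing functions of $|y-x|^2+C_\mu^2(\tau-t)$ are
super-solutions in the variables $(y,\tau)$. Comparing them with $\pm\phi$, we
see that $\phi(x,s)$ lies between the minimum and the maximum of
$\phi(\cdot,t)$ on $B_{C_\mu\sqrt{s-t}}(x)$. Hence $\phi(x,s)=\phi(x',t)$ for
some $x'$ in this ball, which gives (E2). Comparison with translates shows that
$\operatorname{Lip}\phi(\cdot,t)\le\operatorname{Lip}\phi_0$, and
\eqref{eq:philip} follows.
\end{proof}

\section{Generation of the interface}\label{sec:generation}

Over short times, $u$ is governed locally by the equation $Y'=f(Y)$. Comparison
with its solutions starting from $\pm c_0$ gives
\begin{align}\label{eq:global}
\am-Ce^{-ct}\le u(y,t)\le\ap+Ce^{-ct}.
\end{align}
The next lemma localizes this comparison. Put $\alpha_*=(\am+\alpha)/2$.

\begin{lem}\label{lem:ode}
There are $C_1$ and $c_1\in(0,1)$ with the following properties. Let $Y'=f(Y)$
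with $|Y(0)|\le c_0$, let $y_0\in\overline\Om_\e$, and suppose that
$u(\cdot,t_0)\le Y(0)$ in $B_R(y_0)\cap\overline\Om_\e$. Then
\begin{align}\label{eq:ode}
u(y_0,t_0+\tau)\le Y(\tau)+C_1e^{C_1\tau-R}\qquad(\tau\ge0).
\end{align}
In particular, if $u(\cdot,t_0)\le\alpha_*$ in that set, then
\begin{align}\label{eq:decay}
u(y_0,t_0+\tau)\le\am+Ce^{-c\tau}\qquad(0\le\tau\le c_1R).
\end{align}
\end{lem}

\begin{proof}
Choose a function $g\ge0$ of the distance to $\partial\Om_\e$ such that
$\|g\|_{C^2}\le C$ and $\partial g/\partial\nu=2$. For a constant $A$ put
\[
\psi(y,\tau)=2c_0\exp\big(A\tau+\sqrt{1+|y-y_0|^2}+g(y)-R\big).
\]
Then $|\nabla\psi|+|\nabla^2\psi|\le C\psi$, and $\partial\psi/\partial\nu>0$ on
$\partial\Om_\e$. We have $u(y,t_0+\tau)<Y+\psi$ for $\tau=0$ and for
$|y-y_0|=R$. Suppose that equality occurs for a first time at some point of
$B_R(y_0)\cap\overline\Om_\e$. By the Neumann condition this is an interior
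point. There $\psi=u-Y\le2c_0$, $\nabla u=\nabla\psi$ and
$\nabla^2u\le\nabla^2\psi$, so that
\[
f(Y)+A\psi\le u_t\le C(\psi+\psi^2)+f(Y+\psi)\le f(Y)+C\psi.
\]
This is impossible for large $A$, which proves \eqref{eq:ode}. For
\eqref{eq:decay} take $C_1\ge1$, $Y(0)=\alpha_*$ and $c_1=1/(2C_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By \eqref{cond:f} there is $M_0$ such that $|Y(\tau)-\apm|\le\e^4/2$ for
$\tau\ge M_0\lne$, whenever $|Y(0)|\le c_0$ and $\pm(Y(0)-\alpha)\ge\e$. This
gives (i). Let $R=(2C_1M_0+5)\lne$. If $C_g$ is large and
$\phi_0(x)\le-C_g\e\lne$, then $u_0\le\alpha-\e$ in
$B_{\e R}(x)\cap\overline\Om$ by \eqref{cond:phi0}. Now \eqref{eq:ode} with
$Y(0)=\alpha-\e$ gives $u^\e(x,t)\le\am+\e^4/2+C_1\e^5$ for
$t^\e\le t\le2t^\e$. Together with (i) and \eqref{eq:sym} this proves (ii).
\end{proof}

The estimate \eqref{eq:decay} lasts for a time of order $R$. Thanks to the
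balance condition \eqref{cond:equi}, it extends to a time of order $R^2$.

\begin{lem}\label{lem:ball}
There is $c_2\in(0,1)$ such that, if $B_R(y_0)\subset\Om_\e$ and
$u(\cdot,t_0)\le\alpha_*$ in $B_R(y_0)$, then
\[
u(y_0,t_0+\tau)\le\am+Ce^{-c\min\{\tau,R\}}\qquad(0\le\tau\le c_2R^2).
\]
\end{lem}

\begin{proof}
We may assume that $y_0=0$, that $R$ is large and, by \eqref{eq:decay}, that
$\tau\ge c_1R$. Put $t_1=t_0+c_1R/2$. By \eqref{eq:decay} and
\eqref{eq:global},
\[
u(\cdot,t_1)\le\am+Ce^{-cR}\ \text{ in }B_{R/2},\qquad
u\le\ap+Ce^{-cR}\ \text{ for }t\ge t_1.
\]
Let $0\le\chi\le1$ be smooth, with $\chi=0$ in $B_{1/32}$ and $\chi=1$ outside
$B_{1/16}$. For $|y|\le R/2$ and $0\le t-t_1\le R^2/(8A_2)$ define
\[
u^+=\am+\chi\Big(\frac yR\Big)\Big(U_0\Big(z;\frac y{|y|}\Big)-\am\Big)
+\frac{A_1}R,\qquad z=|y|-\frac R4+\frac{A_2(t-t_1)}R.
\]
Let $|y|\ge R/16$ and $e=y/|y|$. By \eqref{eq:U0},
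$\nabla u^+=U_{0z}e+O(1/R)$ and $\nabla^2u^+=U_{0zz}\,e\otimes e+O(1/R)$. Also
$-f'(U_0)\ge c-CU_{0z}$. The equation for $U_0$ then gives
\[
R\,\mathcal Lu^+\ge(A_2-CA_1)U_{0z}+cA_1-C-CA_1^2/R.
\]
This is positive if we choose first $A_1$, then $A_2$ and then $R$ large. If
$|y|\le R/16$, then $z\le-R/16$. Thus $u^+-\am-A_1/R$ and its derivatives are
$O(e^{-cR})$, and again $\mathcal Lu^+>0$.

We have $u<u^+$ for $t=t_1$, and also for $|y|=R/2$, where $z\ge R/4$. Hence
$u\le u^+$. In particular $u\le\am+A_1/R\le\alpha_*$ in $B_{R/32}$ for
$0\le t-t_1\le R^2/(8A_2)$. We take $c_2=1/(8A_2)$ and apply \eqref{eq:decay} in
this ball, starting at the time $t_0+\tau-c_1R/32$.
\end{proof}

\section{Motion of the interface}\label{sec:motion}

To apply Lemma \ref{lem:ent} we need a function $\rho$ for which $G$ dominates
$\zeta Q^2$ and $Q_1$. We construct it from the distance to a weak flow, near
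the level $r$ of that distance. It will satisfy $G\ge c\,rQ^2$. Only values
$\zeta=O(\lne)$ will matter, and this leads to the choice of $r$ as a large
multiple of $\lne$.

\subsection{Modified distance function}

Let $E\subset\R^N\times[0,S]$ be a nonempty weak flow. Let $0<\sigma<1/10$ and
$r>0$, and assume $\ell:=\sigma r\ge1$. The distance to $E_t$ jumps when a
component of $E_t$ vanishes, so we replace it by
\begin{align}\label{eq:d}
d(y,t)=\min_{(x,s)\in E}\Big\{|y-x|+\frac r{\ell^4}(t-s)^2\Big\}.
\end{align}
This function is locally Lipschitz, and $1$-Lipschitz in $y$. If
$d(y,t)\le2r$, then every minimizer $(x,s)$ satisfies
\begin{align}\label{eq:ts}
|t-s|\le\sqrt2\,\ell^2,
\end{align}
and consequently
\begin{align}\label{eq:dt}
d(y,t')\le d(y,t)+4r\ell^{-2}|t-t'|\qquad\text{for }|t-t'|\le\ell^2.
\end{align}

Let $\mathcal O$ be the set of points $(y,t)$ for which every minimizer
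satisfies $|y-x|>r/2$ and $0<s<S$. It is open because $E$ is compact. Locally in
$\mathcal O$, $d$ is a minimum of functions with uniformly bounded second
derivatives. So it is locally semiconcave in $(y,t)$, and $\nabla^2d\le(2/r)I$.
By Alexandrov's theorem \cite[Chapter 6]{EG}, $d$ has a second order Taylor
expansion at almost every point of $\mathcal O$. We denote its spatial Hessian
by $H$ and put $n=\nabla d$. For almost every $t$, the distributional Hessian on
the time slice of $\mathcal O$ is
\begin{align}\label{eq:hess}
\nabla n=H\,dy-\Sigma,
\end{align}
where $\Sigma$ is a singular measure with values in the nonnegative symmetric
matrices.

\begin{lem}\label{lem:d}
Almost everywhere in $\mathcal O$ we have $|n|=1$, $Hn=0$ and
\begin{align}\label{eq:gain}
g:=d_t-\mu(n):H\ge\frac{c_D}4\min\{r|H|^2,|H|\}.
\end{align}
\end{lem}

\begin{proof}
Let $d$ have a second order expansion at $(y_0,t_0)\in\mathcal O$, and let
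$(x_0,s_0)$ be a minimizer. The corresponding function in \eqref{eq:d} touches
$d$ from above. Hence $n=(y_0-x_0)/|y_0-x_0|$ and
$H\le\Pi:=(I-n\otimes n)/|y_0-x_0|$. Being $1$-Lipschitz, $d(\cdot,t_0)$ is
affine on the segment from $x_0$ to $y_0$. Thus $n\cdot(\Pi-H)n=0$, and as
$\Pi-H\ge0$ we get $Hn=\Pi n=0$.

Let $\varphi$ be smooth and touch $d$ from below at $(y_0,t_0)$, and let $B$ be a
symmetric matrix. By \eqref{eq:d}, the restriction to $E$ of
\[
\psi(x,s)=\varphi\big(y_0+(I+B)(x-x_0),\,t_0+s-s_0\big)-|y_0-x_0+B(x-x_0)|
\]
has a local maximum at $(x_0,s_0)$. At this point
\[
\partial_s\psi=d_t,\qquad\nabla\psi=n,\qquad
\nabla^2\psi=(I+B)\nabla^2\varphi\,(I+B)-B\Pi B.
\]
We can choose $\nabla^2\varphi$ arbitrarily close to $H$. So (E1) and
$\Pi\le(2/r)I$ give
\[
d_t\ge\mu(n):\big[(I+B)H(I+B)-2B^2/r\big].
\]
Take $B=\vartheta H$ with $\vartheta=\frac14\min\{r,1/|H|\}$. The matrix in
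brackets becomes
\[
H+2\vartheta H^2+\vartheta^2H^3-2\vartheta^2H^2/r\ge H+\vartheta H^2.
\]
Finally $\mu(n):H^2\ge c_D|H|^2$, by \eqref{eq:ell} and $Hn=0$.
\end{proof}

\subsection{Estimates of the mollified distance function}

Fix smooth nonincreasing functions $j_1,j_2$ on $\R$ such that $j_1=1$ on
$(-\infty,3/2]$, $j_1=0$ on $[2,\infty)$, $j_2=1$ on $(-\infty,0]$ and
$j_2(z)=e^{-z}$ for $z\ge1$. For $\Lambda\ge1$ put
\[
J(y)=c_J\,j_1\Big(\frac{|y|}\ell\Big)\,j_2\Big(\frac{|y|-\ell}\Lambda\Big),
\]
where $c_J\le C\ell^{-N}$ is chosen so that $\int J=1$. The kernel $J$ is a
superposition, with nonnegative weights, of the indicator functions of the
balls $B_R(0)$ with $\ell\le R\le2\ell$. It satisfies
\begin{align}\label{eq:J}
\int|\nabla J|\le\frac N\ell,\qquad
|\nabla J|\le\frac C\Lambda J+C\ell^{-N}e^{-\ell/(2\Lambda)}.
\end{align}
We define
\begin{align}\label{eq:rho}
\rho(\cdot,t)=J*d(\cdot,t)-r,\qquad\text{so that}\quad|\rho+r-d|\le2\ell.
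\end{align}
The functions $\rho$ and $\nabla\rho$ are locally Lipschitz in $(y,t)$, and
$\rho_t=J*d_t$ is smooth in $y$ for almost every $t$.

We say that $(y,t)$ is \emph{$\theta$-flat} if there is a unit vector $e$ with
the following property. For every $y'\in B_{3\ell}(y)$ we have $d(y',t)<2r$, and
every minimizer $(x,s)$ for $d(y',t)$ satisfies
\[
0<s<S,\qquad|y'-x-re|\le\theta r.
\]
This condition allows $d$ to have corners near $y$. The next lemma shows that
the gain \eqref{eq:gain} survives the mollification at flat points, although
the operator in \eqref{P0} is neither convex nor concave.

\begin{lem}\label{lem:rho}
There is $\theta\in(0,1/20)$, depending only on $N,D,f$, such that the following
holds if $\sigma\le\theta$. At every $\theta$-flat point,
$\frac12\le|\nabla\rho|\le1$. For almost every $t$, at every $\theta$-flat point
$(y,t)$, the quantities \eqref{eq:GQ} satisfy
\begin{align}\label{eq:rhoest}
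Q\le\frac{C_\sigma}r,\qquad Q^2\le\frac{C_\sigma}r\,G,\qquad
Q_1\le C_\sigma\Big(\frac G\Lambda+e^{-\ell/(2\Lambda)}\Big).
\end{align}
The constant $C_\sigma$ depends on $\sigma$, but not on $r$, $\Lambda$ or $E$.
\end{lem}

\begin{proof}
Fix a $\theta$-flat point $(y,t)$. All balls in this proof are centered at $y$,
$J$ stands for $J(y-\cdot)$, and $p=\nabla\rho(y,t)=\int Jn$ is a fixed vector.
We have $B_{3\ell}\times\{t\}\subset\mathcal O$, and $|n-e|\le2\theta$ almost
everywhere in $B_{3\ell}$. Hence $1-2\theta\le|p|\le1$ and $|n-p|\le4\theta$.

Assume now that \eqref{eq:hess} holds at time $t$, and that Lemma \ref{lem:d}
holds almost everywhere on this slice. Define
\[
\mathfrak g=g\,dy+|\Sigma|,\qquad\bar g=\int J\,d\mathfrak g.
\]
Let $k_1=|H|$ where $|H|\le1/r$ and $k_1=0$ elsewhere, and split the total
variation measure as $|\nabla n|=k_1\,dy+k_2$. By \eqref{eq:gain},
\begin{align}\label{eq:split}
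rk_1^2\le Cg,\qquad k_2\le C\mathfrak g.
\end{align}

\emph{(i) The singular part.} Since $|n|=1$, we have
$p\cdot n=\frac12(1+|p|^2)-\frac12|n-p|^2$. The right-hand side is a
$4\theta$-Lipschitz function of $n$ on the ball $\{|n-p|\le4\theta\}$. Therefore
$|\nabla(p\cdot n)|\le4\theta|\nabla n|$ as measures. Taking singular parts gives
$|\Sigma p|\le4\theta|\Sigma|$. By \eqref{eq:ell} and $\tr\Sigma\ge|\Sigma|$,
\begin{align}\label{eq:sing}
\mu(p):\Sigma\ge c_D(1-8\theta)|\Sigma|\ge\frac{c_D}2|\Sigma|.
\end{align}

\emph{(ii) The oscillation of $n$.} Let $\bar n$ be the mean of $n$ over
$B_\ell$, and let $\ell\le R\le2\ell$. For a measure $k$ put
$Vk(y')=\int_{B_R}|y'-y''|^{1-N}dk(y'')$. The potential estimate
\cite[Lemma 7.16]{GT}, extended to functions of bounded variation by
mollification, states that $|n-\bar n|\le C\,V|\nabla n|$ almost everywhere in
$B_R$. Since also $|n-\bar n|\le2$, we get
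\[
|n-\bar n|^2\le C(Vk_1)^2+C\,Vk_2.
\]
The operator $V$ has norm at most $C\ell$, both on $L^2(B_R)$ and from measures
to $L^1(B_R)$. By \eqref{eq:split},
\[
\int_{B_R}|n-\bar n|^2\le C\Big(\frac{\ell^2}r+\ell\Big)\mathfrak g(B_R)
\le C\ell\,\mathfrak g(B_R).
\]
We superpose these inequalities in $R$. As $p$ is the mean of $n$ with respect
to $J$, we obtain
\[
\int J|n-p|^2\le\int J|n-\bar n|^2\le C\ell\,\bar g.
\]
With \eqref{eq:split} this yields
\begin{equation}\label{eq:comm}
\begin{aligned}
\int J|n-p||H|&\le\Big(\int J|n-p|^2\Big)^{1/2}\Big(\int Jk_1^2\Big)^{1/2}
+4\theta\int J\,dk_2\\
&\le C(\sqrt\sigma+\theta)\,\bar g.
\end{aligned}
\end{equation}
The constant does not depend on $\Lambda$.

\emph{(iii) The gain.} We have $G=\int J\,d\mathfrak h$ for the measure
\[
\mathfrak h=d_t\,dy-\mu(p):\nabla n
=g\,dy+\mu(p):\Sigma+(\mu(n)-\mu(p)):H\,dy.
\]
By \eqref{eq:sing} and \eqref{eq:comm}, we can fix $\theta$ so small that, for
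$\sigma\le\theta$,
\begin{align}\label{eq:Gg}
c\,\bar g\le G\le\int J\,d|\mathfrak h|\le C\bar g.
\end{align}
By \eqref{eq:dt} and \eqref{eq:J}, $|\rho_t|\le4r/\ell^2$ and $|X|\le N/\ell$.
This is the first estimate in \eqref{eq:rhoest}, and it implies
$G\le C_\sigma/r$. Then \eqref{eq:split} and \eqref{eq:Gg} give
\[
|X|\le\int Jk_1+\int J\,dk_2\le C\sqrt{G/r}+CG\le C_\sigma\sqrt{G/r}.
\]
Since $|\rho_t|\le G+C|X|$, the second estimate follows.

\emph{(iv) Derivatives in the direction $p$.} Since $Hn=0$, the vector measure
$\mathfrak m=(\nabla n)p$ equals $H(p-n)\,dy-\Sigma p$. So
$\int J\,d|\mathfrak m|\le CG$ by \eqref{eq:comm} and \eqref{eq:Gg}. At the
point $y$,
\[
p\cdot\nabla X_{ij}=\partial_iJ*\mathfrak m_j,\qquad
p\cdot\nabla\rho_t=\mu_{ij}(p)\,p\cdot\nabla X_{ij}+(p\cdot\nabla J)*\mathfrak h.
\]
Testing the nonnegative measure $(2/r)I\,dy-\nabla n$ with a cut-off function in
$B_{3\ell}$ shows that $|\nabla n|(B_{2\ell})\le C\ell^{N-1}$. Hence
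$(|\mathfrak m|+|\mathfrak h|)(B_{2\ell})\le C_\sigma\ell^{N-1}$. The last
estimate in \eqref{eq:rhoest} now follows from the pointwise bound in
\eqref{eq:J}.
\end{proof}

\subsection{Construction of the entropy and an avoidance principle}

Fix $0<T<T'$ and put
\begin{gather*}
S=T'/\e^2,\qquad\tau_0=t^\e/\e^2=M_0\lne,\qquad\delta=\e^3,\\
L=M_1\lne,\qquad r=M_2L,\qquad\ell=\sigma r.
\end{gather*}
The constants are chosen in the proof below, in this order: first $\sigma$, then
$\Lambda$ and $M_2\ge1/\sigma$, then $M_1$, and finally $\e_0$. Thus
$L\le\ell\le r/10$. We take $M_1$ so large that $e^{-\ell/(2\Lambda)}$ and the
finitely many terms $Ce^{-cL}$ that arise from Lemma \ref{lem:ball} are at most
$\delta$.

\begin{prop}\label{prop:avoid}
There are $M_1,M_2,C_*,\e_0$ such that the following holds for $\e\in(0,\e_0)$.
Let $E\subset\R^N\times[0,S]$ be a weak flow. Suppose that the
$C_*r$-neighborhood of every $E_t$ lies in $\Om_\e$, and that
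$u(\cdot,\tau_0)\le\alpha_*$ in the $C_*r$-neighborhood of $E_0$. Then
\[
u(y,t)<\alpha_*\qquad\text{for }(y,t)\in E,\quad2\tau_0\le t\le T/\e^2.
\]
\end{prop}

\begin{proof}
We may assume $E\neq\emptyset$. Let $d$ and $\rho$ be given by \eqref{eq:d} and
\eqref{eq:rho}. For $C_*$ large, all balls used below lie in $\Om_\e$ at distance
at least $1$ from its boundary. On the set $\{d<2r\}$, which contains
$\{\rho\le2L\}$, define
\[
\hat u(y,t)=\max_{B_r(y)}u(\cdot,t),\qquad v=\hat u-\delta.
\]
Taking this maximum will force the entropy to be supported on flat points.

The interior gradient estimate for bounded solutions of \eqref{eq:u}
\cite[Chapter V]{LSU} gives $|\nabla v|\le C$ for $t\ge1$. As $u$ is a classical
solution, $\hat u$ is locally Lipschitz in $(y,t)$ and locally semiconvex in
$y$. At every point it is touched from below by a translate of $u$. Hence
$\mathcal L\hat u\le0$ at almost every point. The singular part of
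$\nabla^2\hat u$ is nonnegative, so for almost every $t$
\begin{align}\label{eq:vsub}
v_t\le\dv\big(D(v+\delta)\nabla v\big)+f(v+\delta)
\end{align}
in the sense of distributions in $y$. Also $v\le\ap-\delta/2$ for $t\ge\tau_0$,
by Theorem \ref{thm:gen}(i). For $M_1$ large, \eqref{eq:basic} then gives
\begin{align}\label{eq:ZL}
Z(v,p)\le L\qquad\text{if }t\ge\tau_0,\ v>\am,\ \tfrac12\le|p|\le1.
\end{align}

\emph{Step 1. The initial interval.} Let $\tau_0\le t\le2r^2$ and $d(y,t)<2r$. By
\eqref{eq:ts} and (E2), $\dist(y,E_0)\le(2+2C_\mu)r$. For $C_*$ large we can apply
Lemma \ref{lem:ball} at every point of $B_r(y)$, with $t_0=\tau_0$ and
$R=(2/c_2)^{1/2}r$. This gives
\[
\hat u(y,t)\le\am+Ce^{-c\min\{t-\tau_0,r\}}.
\]
The proposition follows for $t\le2r^2$. Moreover $v\le\am$ in $\{d<2r\}$ for
$r^2\le t\le2r^2$.

On $E$ we have $\rho\le2\ell-r\le-L/2$. It is therefore enough to prove that
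\begin{align}\label{eq:boot}
\hat u(y,t)<\alpha_*\qquad\text{whenever }\rho(y,t)\le-L/2,
\end{align}
for $r^2\le t\le T/\e^2$. Suppose that this fails. By compactness there is a
first time $t^*\in(2r^2,T/\e^2]$ at which it fails, say at the point $y^*$. In
Steps 2--4 we consider times $t\in[2r^2,t^*]$.

\emph{Step 2. If $\rho(y,t)\le-L$, then $v(y,t)\le\am$.} For small $\e$ we have
$4r/\ell^2\le1/4$. By \eqref{eq:dt}, $\rho(\cdot,t-L)\le-L/2$ in $B_{L/4}(y)$.
Since \eqref{eq:boot} holds at time $t-L$, we get $u(\cdot,t-L)<\alpha_*$ in
$B_{r+L/4}(y)$. Lemma \ref{lem:ball} with $R=L/4$ and $\tau=L$ gives
$\hat u(y,t)\le\am+\delta$.

\emph{Step 3. If $\rho(y,t)\le2L$ and $v(y,t)>\am$, then $(y,t)$ is
$\theta$-flat.} Choose $b\in B_r(y)$ with $u(b,t)>\am+\delta$. Let
$y'\in B_{3\ell}(y)$, and let $(x,s)$ be a minimizer for $d(y',t)$. Then
\begin{align}\label{eq:two}
|y'-x|\le d(y',t)\le r+7\ell<2r,\qquad|b-y'|\le r+3\ell.
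\end{align}
By \eqref{eq:ts} we have $0<s<S$, and $t_0:=t-2\ell^2\in[r^2,t^*)$ satisfies
$0\le s-t_0\le4\ell^2$. By (E2) there is $x_0\in E_{t_0}$ with
$|x-x_0|\le2C_\mu\ell$. In $B_{r-3\ell}(x_0)$ we have
$\rho(\cdot,t_0)\le-\ell$. So \eqref{eq:boot} gives $u(\cdot,t_0)<\alpha_*$ in
$B_{2r-3\ell}(x_0)$. By Lemma \ref{lem:ball} with $R=(2/c_2)^{1/2}\ell$, we have
$u(\cdot,t)\le\am+\delta$ in $B_{2r-3\ell-R}(x_0)$. The point $b$ lies outside
this ball, so
\[
|b-x|\ge2r-C\ell,
\]
with $C$ independent of $\sigma$. Together with \eqref{eq:two}, the
parallelogram law gives
\[
|(y'-x)-(b-y')|^2=2|y'-x|^2+2|b-y'|^2-|b-x|^2\le C\sigma r^2.
\]
The triangle inequality with $y'=y$ gives $r-C\ell\le|b-y|\le r$. Hence
$|y'-x-re|\le C\sqrt\sigma\,r$ for $e=(b-y)/|b-y|$. We now fix $\sigma\le\theta$
so small that $C\sqrt\sigma\le\theta$.

\emph{Step 4. The entropy estimate.} From here on $C$ may also depend on
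$\sigma$, $T$ and $\Om$. Let
\[
\mathcal A=\{(y,t):\ 2r^2\le t\le t^*,\ \rho<2L,\ v>\am\}.
\]
By Steps 2 and 3, in $\mathcal A$ we have $\rho>-L$ and Lemma \ref{lem:rho}
applies. Let $\chi=\chi(\rho)$ be a smooth cut-off function with $0\le\chi\le1$,
$|\chi'|\le2$, $\chi=1$ for $\rho\le L$ and $\chi=0$ for $\rho\ge L+1$. We use
the notation of Lemma \ref{lem:ent} and extend all integrands by zero outside
$\mathcal A$. By the observation after \eqref{eq:xi}, $\chi\Phi$ is Lipschitz in
$(y,t)$. Likewise, for almost every $t$, $\chi\omega$ and $\chi F$ are Lipschitz
in $y$ and compactly supported. Put
\[
\mathcal I(t)=\int\chi\,\Phi\,dy.
\]
By Step 1, $\mathcal I(2r^2)=0$. We differentiate $\mathcal I$, test
\eqref{eq:vsub} with $\chi\omega\ge0$, add $\int\dv(\chi F)\,dy=0$ and apply Lemma
\ref{lem:ent}. For almost every $t$ this gives
\[
\mathcal I'(t)\le\int\chi\,\mathcal R\,dy
+\int\chi'\,\big(\rho_t\Phi-\omega\,D(v+\delta)\nabla v\cdot p+F\cdot p\big)\,dy,
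\]
where $\mathcal R$ is the right-hand side of \eqref{eq:ent}. Note that $G\ge0$
and $Q+Q_1\le C$, by \eqref{eq:rhoest}. We estimate three contributions.

\begin{enumerate}[label=(\roman*)]
\item Where $Z\ge\rho$, we have $-L<Z\le L$ by \eqref{eq:ZL}, and so
$\zeta\le CL$. By \eqref{eq:rhoest},
\[
C\zeta Q^2+CQ_1\le C\Big(\frac1{M_2}+\frac1\Lambda\Big)G+C\delta.
\]
The constant depends on $\sigma$, but not on $\Lambda$, $M_1$ or $M_2$. We fix
$\Lambda$ and $M_2$ so large that the first term is at most $G/\av\zeta$. Then
$\mathcal R\le CL\delta\,\Phi$, by \eqref{eq:Phi}.

\item Where $Z<\rho$, we have $w\le C\beta^2$. Hence
$\mathcal R\le C\beta^2\zeta^2\le C$.

\item Where $\chi'\ne0$, we have $Z\le L\le\rho$. By \eqref{eq:Phi} and
$|\nabla v|\le C$, the second integrand is bounded by $C$.
\end{enumerate}

Since $|\Om_\e|\le C\e^{-N}$, we conclude that
$\mathcal I'\le CL\delta\,\mathcal I+C\e^{-N}$. For small $\e$ we have
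$CL\delta\,T/\e^2\le1$, and Gronwall's inequality gives
\begin{align}\label{eq:I}
\mathcal I(t^*)\le C\e^{-N-2}.
\end{align}

\emph{Step 5. Conclusion.} At $(y^*,t^*)$ we have $\hat u\ge\alpha_*$ and
$\rho\le-L/2$. By the gradient bound, there is a ball of radius $c$ around $y^*$
in which $v\ge(\am+\alpha_*)/2$ and $\rho\le1-L/2$. In this ball $\Theta\ge c$ and
$\chi=1$. As $K\ge2$, we get
\[
\mathcal I(t^*)\ge c\,e^{KL/2}\ge c\,\e^{-M_1}.
\]
If $M_1>N+2$ and $\e$ is small, this contradicts \eqref{eq:I}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prop}}\label{sec:proof}

We return to the original variables, and allow the constants to depend on
$T$, $\Om$ and $\phi_0$. We first locate the two phases, and then improve the
accuracy.

\emph{Step 1.} Fix $T'\in(T,T_\Om)$. By Lemma \ref{lem:phi}, for $t\le T'$ the
function $\phi$ equals a positive constant outside a fixed ball. Hence there is
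$b_0>0$ such that $\{\phi\le b_0,\ t\le T'\}$ is a compact subset of
$\Om\times[0,T']$. Let $h=A\e\lne$, with $A$ to be chosen, and put
\[
E^-=\{\phi\le-h,\ t\le T'\},\qquad E^+=\{h\le\phi\le b_0,\ t\le T'\}.
\]
These sets are weak flows by Lemma \ref{lem:phi}, and their distance from
$\partial\Om$ is bounded below independently of $\e$. For $A$ large,
$\pm\phi_0\ge C_g\e\lne$ in the $C_*\e r$-neighborhood of $E_0^\pm$. By Theorem
\ref{thm:gen}(ii), Proposition \ref{prop:avoid} applies to the rescaled set
$E^-$. After the change \eqref{eq:sym} it also applies to $E^+$. With
$\alpha^*=(\alpha+\ap)/2$ we obtain, for $2t^\e\le t\le T$,
\begin{align}\label{eq:phases}
u^\e<\alpha_*\ \text{ if }\phi\le-h,\qquad u^\e>\alpha^*\ \text{ if }\phi\ge h,
\end{align}
so far under the restriction $\phi\le b_0$.

We remove this restriction. At $t=2t^\e$ we have $u^\e>\alpha^*$ on
$\{\phi\ge b_0\}\cap\overline\Om$, by \eqref{eq:philip} and Theorem
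\ref{thm:gen}(ii). Suppose that $u^\e$ later reaches the value $\alpha^*$ for the
first time in this set. This happens at a point where $\phi>b_0$. Near that
point $u^\e_t-\dv(D(u^\e)\nabla u^\e)>0$, because $f(\alpha^*)>0$. The maximum
principle excludes an interior point, and Hopf's lemma excludes a point of
$\partial\Om$. So \eqref{eq:phases} holds in all of $\overline\Om$.

\emph{Step 2.} Let $C_p=2A$, and suppose that $\phi(x,t)\le-2h$ and
$4t^\e\le t\le T$. For a small constant $c'>0$ put
\[
\tau=\min\Big\{\frac{c'|\phi(x,t)|}\e,\ \frac t{2\e^2}\Big\}.
\]
Then $\tau\ge1$ for small $\e$, and $t':=t-\e^2\tau\ge2t^\e$. By
\eqref{eq:philip}, in the ball $B_{\e\tau/c_1}(x)$ we have
\[
\phi(\cdot,t')\le\phi(x,t)+C\e\tau\le\tfrac12\phi(x,t)\le-h.
\]
Now \eqref{eq:phases} and \eqref{eq:decay} give $u^\e(x,t)\le\am+Ce^{-c\tau}$. The
lower bound is contained in \eqref{eq:global}. The case $\phi(x,t)\ge2h$ follows
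by \eqref{eq:sym}. This proves \eqref{eq:main}, and \eqref{eq:main2} is an
immediate consequence. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows directly from \eqref{eq:main}. For (ii) and (iii) we take
$\phi_0=u_0-\alpha$ in $\overline\Om$.

(ii) For $|b|<b_0$, Theorem \ref{thm:prop} applies on $[0,T]$ to $u_0+b$, with the
level set function $\phi+b$. The measure of
$\{\phi+b\le0\}\cap(\Om\times(0,T))$ is a monotone function of $b$, hence
differentiable almost everywhere. At a point of differentiability, the set
$\{|\phi+b|\le h\}\cap(\Om\times(0,T))$ has measure $O(h)$. Now use
\eqref{eq:main2} with $k=1$ and the boundedness of $u^\e$.

(iii) We use a dilation argument, as in \cite{BSS} and \cite{ADM}. Along each ray
from the origin, $\phi_0$ vanishes at most once, and its radial derivative at
such a zero is bounded below by a positive constant. Hence there is $C$ such
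that, for small $h$ and $k=1+Ch$,
\[
\{\phi_0\le h\}\subset\{\phi_0(\cdot/k)\le0\},\qquad
\{\phi_0(k\,\cdot)<0\}\subset\{\phi_0<-h\}.
\]
The flow preserves these inclusions and commutes with parabolic dilations. So
$|\phi(x,t)|\le h$ implies
\[
\phi(x/k,t/k^2)\le0\le\phi(kx,k^2t),
\]
and $\phi$ has a zero within distance $O(h)$ of $(x,t)$. By \eqref{eq:main}, for
small $\e$ this applies with $h=C_p\e\lne$ to all the points in question.
\end{proof}

It remains to justify Remark \ref{rem:opt}. On $\mathbb T^N$ let
$u_0=\alpha+b\sin2\pi x_1$, with $b>0$ so small that $\am<u_0<\ap$. Then we can
take $\phi=b\sin2\pi x_1$ for all $t$. By Theorem \ref{thm:prop},
$u^\e(\cdot,1)$ takes the value $\alpha$ somewhere. In the stretched variables,
each of the nonnegative functions $\psi=u-\am$ and $\psi=\ap-u$ solves a linear
uniformly parabolic equation in divergence form with bounded coefficients. The
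Harnack inequality \cite{AS} gives $\psi(y',t+1)\ge c\,\psi(y,t)$ for
$|y-y'|\le1$ and $t\ge1$. We iterate it $\lfloor c'\lne\rfloor$ times, with $c'$
small. This produces a time and a ball of radius $\e\lfloor c'\lne\rfloor$ in
which $\am+\e<u^\e<\ap-\e$. This ball contains points where
$|\phi|\ge c\,\e\lne$. So \eqref{eq:main2} fails, for every $k\ge1$, if
$C_k\e\lne$ is replaced by $o(\e\lne)$.

\end{document}
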